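# A short analytic construction of Dirichlet forms on unconstrained Sierpiński carpets in ℝ³

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Qiu proved that every unconstrained Sierpiński carpet in ℝ³ carries a self-similar Dirichlet form with sub-Gaussian heat kernel estimates. We give a short proof. The main estimate, a bound on the conductance between opposite faces, was originally obtained from coupled random walks. We obtain it by reflecting a single path. The only substantial result we quote is the standard passage from Poincaré and cutoff Sobolev inequalities to heat kernel estimates.

## 1. Introduction

Let $Q=[0,1]^3$ and let $G$ be its group of isometries. Fix integers $k\ge3$ and $N<k^3$, and maps $\Psi_i(x)=x/k+\xi_i$ for $1\le i\le N$. Assume that the cubes $Q_i=\Psi_i(Q)$ have disjoint interiors and that $\partial Q\subset\bigcup_iQ_i\subset Q$. Assume also that $\bigcup_iQ_i$ is $G$-invariant, is connected, and has no local cut point.

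The attractor $K=\bigcup_i\Psi_i(K)$ is an *unconstrained Sierpiński carpet*. Its inner cubes need not lie on any grid, and may be attached only along edges. Let $d_H=\log N/\log k$, and let $\mu$ be the normalized $d_H$-dimensional Hausdorff measure on $K$.

**Theorem 1 (Cao–Qiu [CQ]).** *There are $\rho\in[2,N/k^2]$ and a strongly local, regular, conservative, irreducible symmetric Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(K,\mu)$ such that*
$$\mathcal F\cap C(K)=\{f\in C(K): f\circ\Psi_i\in\mathcal F\text{ for all }i\},\tag{1.1}$$
$$\mathcal E(f)=\rho^{-1}\sum_{i=1}^N\mathcal E(f\circ\Psi_i)\qquad(f\in\mathcal F\cap C(K)).\tag{1.2}$$
*Put $d_W=\log(N/\rho)/\log k$, so that $2\le d_W<d_H$. The form has a continuous heat kernel, and for $x,y\in K$ and $0<t\le1$,*
$$\frac{c_1}{t^{d_H/d_W}}e^{-c_2(|x-y|^{d_W}/t)^{1/(d_W-1)}}\le p_t(x,y)\le\frac{c_3}{t^{d_H/d_W}}e^{-c_4(|x-y|^{d_W}/t)^{1/(d_W-1)}}.\tag{1.3}$$

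### Previous work

For generalized Sierpiński carpets, whose cells lie on a grid, the diffusion and (1.3) are due to Barlow and Bass [BB]. Murugan [M2] recently gave an analytic proof of their theorem, using minimizing flows and Eriksson-Bique's solution of the resistance conjecture [EB]. That proof matches flows across whole common faces and does not treat cells off the grid. Cao, Qiu and Wang [CQW] gave a short analytic construction for pillow-type carpets of dimension less than 2.

To my knowledge, [CQ] contains the only earlier proof of Theorem 1. It starts from the inequalities of Kusuoka and Zhou [KZ]. It proves a face-to-face resistance estimate using face averages, two coupled random walks, a Nash inequality and hitting-time estimates (§§4–7), and then builds cutoff functions (§8). It next applies Murugan's low-dimensional case of the resistance conjecture [M1], passes to cable systems, takes a limit of heat kernels, and makes the limit form self-similar (§§9–10).

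### What is new

The proof below is new in two main respects.

1. The face-to-face estimate, which occupies §§4.2–7 of [CQ], gets a short deterministic proof (Proposition 6).
2. The form is defined by a formula, and its functional inequalities are checked directly. We need no cable systems, no limits of heat kernels, and no case of the resistance conjecture.

Several ingredients adapt known ideas, and all of them are proved here.

- Sections 2 and 3 are streamlined versions of estimates in [KZ] and [CQ, §§2–4.1].
- Reflecting paths goes back to Barlow and Bass and, for combinatorial modulus, to Bourdon and Kleiner [BK].
- Proposition 7 is the linear boundary value construction of [CQ, §8], rewritten as one telescoping sum.
- Averaging over scales to obtain self-similarity is from [KZ].
- The logarithmic Harnack argument in Section 7 follows the idea of [M1] and [MS].
- Deriving the cutoff Sobolev inequality from energy decay is an idea of Anttila [An].

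### The quoted theorem

Besides basic Dirichlet form theory [FOT], we use the following standard criterion, on which [CQ] also relies. Here $\Gamma(f)$ is the energy measure of $f$. A space is *quasiconvex* if any two points are joined by a path of length at most a constant times their distance.

**Theorem A.** *Let $K$ be a compact quasiconvex metric space with $\mu(B(x,r))\asymp r^{d_H}$ for $r\le1$. Let $(\mathcal E,\mathcal F)$ be a strongly local regular Dirichlet form on $L^2(K,\mu)$, and let $d_W\ge2$. Suppose there is $C$ such that the following hold for all $x\in K$ and $R,r>0$.*

**(PI)** *For all $f\in\mathcal F\cap C(K)$,*
$$\inf_{\alpha\in\mathbb R}\int_{B(x,r)}|f-\alpha|^2d\mu\le Cr^{d_W}\,\Gamma(f)(B(x,Cr)).$$

**(CS)** *There is $\varphi\in\mathcal F\cap C(K)$ with $0\le\varphi\le1$, equal to $1$ on $B(x,R)$ and supported in $B(x,R+r)$, such that, with $\Omega=B(x,R+r)\setminus B(x,R)$,*
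$$\int f^2d\Gamma(\varphi)\le C\,\Gamma(f)(\Omega)+Cr^{-d_W}\int_\Omega f^2d\mu\qquad(f\in\mathcal F\cap C(K)).$$

*Then there is a continuous heat kernel satisfying (1.3).*

Both inequalities extend to $\mathcal F$ by density. The upper bound and the near-diagonal lower bound are [GHL, Theorem 1.2] together with [AB, Lemma 5.1]. A statement that includes compact spaces is [KM2, Theorem 4.5]. Continuity is in [BGK, Theorem 3.1], and quasiconvexity gives the full lower bound by the usual chaining [KM1, Remark 2.5(d)].

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the maps $\Psi_i$. Distances are taken in the maximum norm, which changes only the constants in (1.3).

## 2. Cells

Elements of $W_n=\{1,\dots,N\}^n$ are called *$n$-cells*. For $w\in W_n$ put $|w|=n$, $\Psi_w=\Psi_{w_1}\circ\dots\circ\Psi_{w_n}$, $Q_w=\Psi_w(Q)$ and $K_w=\Psi_w(K)$. We number the maps so that $0\in Q_1$.

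Two distinct $n$-cells form an *edge*, written $w\sim v$, if their cubes meet. A set of cells is *face-connected* if it is connected through pairs whose cubes share a whole face. Let $\partial W_n$ be the set of cells whose cubes meet $\partial Q$. The *left* and *right* cells are those meeting $\{x_1=0\}$ and $\{x_1=1\}$.

A finite union of non-overlapping translates of a cube determines those translates. Indeed, its lexicographically smallest point is the lowest corner of one of them, which can then be removed. Hence $G$ permutes the $Q_i$, and so acts on each graph $W_n$. The same argument in the plane, applied to the faces of $Q$, gives:

**(Grid)** *The cubes of $\partial W_n$ are exactly the cubes of the standard $k^{-n}$-grid of $Q$ that meet $\partial Q$.*

Thus $\partial W_n$ is face-connected, has at most $6k^{2n}$ elements, and contains every $n$-cell at distance less than $k^{-n}$ from $\partial Q$. Also $\partial Q_w\subset K_w$, and by induction $W_n$ is connected.

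By volume, a ball of radius $O(k^{-n})$ meets $O(1)$ cubes of level $n$. In particular the graphs have bounded degree. Since $\mu=N^{-n}\sum_{w\in W_n}(\Psi_w)_*\mu$, we also get $\mu(B(x,r))\asymp r^{d_H}$ for $x\in K$ and $r\le1$.

Given $c>0$, call two $n$-cells *close* if their cubes are at distance at most $ck^{-n}$. Call an edge a *link* if its two cubes share an axis-parallel segment of length $ck^{-n}$. Fix $c\le1/8$ so small that disjoint cubes $Q_i,Q_j$ are not close, and every box $Q_i\cap Q_j$ with more than one point has a side of length at least $8c/k$.

**Lemma 2.** *Any two close cells $w,v\in W_n$ are joined by a chain of at most 18 links.*

*Proof.* After deleting a common prefix, we may assume that $w$ and $v$ start with letters $i\ne j$.

(a) Suppose $x\in Q_w\cap Q_v$ and $Q_i\cap Q_j\neq\{x\}$. Then $\partial Q_i\cap\partial Q_j$ contains an axis-parallel segment of length $4ck^{-n}$ starting at $x$. By (Grid) inside $Q_i$, this segment is covered by $Q_w$ and at most one other cube, which shares a face with $Q_w$. The same holds for $v$. One of the at most four resulting pairs is a link, so three links suffice.

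(b) Suppose $x\in Q_w\cap Q_v$ and $Q_i\cap Q_j=\{x\}$. Since $x$ is not a local cut point, a third cube $Q_l$ contains it. In suitable coordinates $Q_i=[0,1]^3$, $Q_j=[-1,0]^3$ and $Q_l=\prod_{o=1}^3[\alpha_o-1,\alpha_o]$ with $0\le\alpha_o\le1$. Non-overlap forces one $\alpha_o$ to be $0$ and another to be $1$. So $Q_l$ shares a segment with each of $Q_i$ and $Q_j$. Apply (a) twice, through an $n$-cell of $Q_l$ containing $x$.

(c) In general, take $y\in Q_w$ and $z\in Q_v$ with $|y-z|\le ck^{-n}$. The cubes $Q_i,Q_j$ are close, so they meet. Hence there is $x\in Q_i\cap Q_j$ with each coordinate between those of $y$ and $z$. By (Grid), $Q_w$ meets an $n$-cube of $Q_i$ containing $x$, and likewise for $v$. Apply (a) or (b) three times. ∎

The set $\bigcup_i\partial Q_i$ is a connected polyhedral subset of $K$. So $\Psi_w(0)$ is joined to $\Psi_{wi}(0)$ in $K$ by a path of length $\lesssim k^{-|w|}$. Summing over levels, the same is true of any two points of $K_w$. With Lemma 2, this shows that $K$ is quasiconvex.

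## 3. Poincaré constants

For $f:W_n\to\mathbb R$ and $A\subset W_n$, let $D(f;A)$ be the sum of $|f(a)-f(b)|^2$ over the edges inside $A$, and put $D_n(f)=D(f;W_n)$. By Lemma 2, summing over links or over close pairs instead changes $D_n(f)$ only by a bounded factor.

The $L^2$ norm $\|f\|$ and the variance $\operatorname{Var}f$ refer to the uniform probability on $W_n$. For $f$ on $W_{m+n}$ and $w\in W_m$, put $f_w(a)=f(wa)$, and let $P_mf(w)$ be the mean of $f_w$. When convenient, we regard a function on $W_m$ as a function on $W_{m+n}$ of the first $m$ letters.

For $n\ge1$ we define two constants.

- $r_n$ is the best constant in the inequality $\operatorname{Var}f\le r_nD_n(f)$.
- $e_n=1+\min D_n(u)$, over maps $u:W_n\to Q$ sending each cell of $\partial W_n$ to the centre of its cube. Here $D_n(u)$ is summed over the three coordinates.

Our first goal is to show $e_n\lesssim1/r_n$. Put
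$$\lambda=N/k^2,\qquad\text{so that}\quad 1<\lambda<k.$$
The map sending every cell to its centre has energy $\lesssim\lambda^n$, and its coordinates have variance $\gtrsim1$. Therefore
$$e_n\lesssim\lambda^n,\qquad r_n\gtrsim\lambda^{-n}.\tag{3.1}$$

**Lemma 3.** *Let $m,n\ge1$. There is a map $U:W_{m+n}\to Q$ with $U(wa)\in Q_w$ for $w\in W_m$ such that, whenever $F:\bigcup_{w\in W_m} Q_w\to\mathbb R$ is $k^mL_w$-Lipschitz on each $Q_w$,*
$$D_{m+n}(F\circ U)\lesssim e_n\sum_{w\in W_m}L_w^2.\tag{3.2}$$
*Moreover,*
$$r_m\lesssim e_nr_{m+n}+N^{-m}\lesssim\lambda^nr_{m+n}.\tag{3.3}$$

*Proof.* Put $U(wa)=\Psi_w(u(a))$, where $u$ attains $e_n$. The edges inside $wW_n$ contribute at most $e_nL_w^2$. For $w\sim v$ there are $O(k^{2n})$ edges between $wW_n$ and $vW_n$. The map $U$ sends their endpoints to the centres of two touching cubes, so each contributes $\lesssim k^{-2n}(L_w+L_v)^2$. This proves (3.2).

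Given $f$ on $W_m$, put
$$F=\frac{\sum_vf(v)\beta_v}{\sum_v\beta_v},\qquad \beta_v=\big(1-c^{-1}k^m\operatorname{dist}(\cdot,Q_v)\big)_+ .$$
Let $L_w$ be the maximum of $|f(v)-f(w)|$ over $v$ close to $w$, so that $\sum_wL_w^2\lesssim D_m(f)$. On $Q_w$, the function $F$ is $O(k^mL_w)$-Lipschitz and $|F-f(w)|\le L_w$. Hence
$$\operatorname{Var}f\le2\operatorname{Var}(F\circ U)+2\|f-F\circ U\|^2\lesssim(e_nr_{m+n}+N^{-m})D_m(f).$$
The second inequality in (3.3) follows from (3.1). ∎

A *thread* of length $|I|$ is a measurable map $s\mapsto a(s)$ from an interval $I$ to the cells of one level such that, for a fixed coordinate $o$, the cube $Q_{a(s)}$ meets the plane $\{x_o=s\}$. A thread spends time at most $k^{-j}$ inside any $j$-cell. A connected set of cells whose union has diameter at least $\delta$ carries a thread of length $\delta$.

**Lemma 4.** *Let $m\ge0$ and $n\ge1$. For a function $f$ and a thread $a$ on $W_{m+n}$,*
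$$k^m\int_I|f-P_mf|^2(a(s))\,ds\lesssim r_n\sum_wD_n(f_w),$$
*where the sum is over the $m$-cells visited by the thread.*

*Proof.* Write $f-P_mf=\sum_{j=0}^{n-1}(P_{m+j+1}f-P_{m+j}f)$. On a cell $z\in W_{m+j}$, the square of the $j$-th term is at most
$$N\operatorname{Var}f_z\le Nr_{n-j}D_{n-j}(f_z)\lesssim\lambda^jr_nD_{n-j}(f_z),$$
by (3.3). The thread spends time at most $k^{-m-j}$ in $z$. So the squared norm of the $j$-th term in $L^2(I,k^mds)$ is $\lesssim(\lambda/k)^jr_n\sum_wD_n(f_w)$. Since $\lambda<k$, the norms are summable. ∎

**Corollary 5.** *Let $m,n\ge1$, let $f$ be a function on $W_{m+n}$, and let $\{w,v\}$ be a link of $W_m$. Then*
$$|P_mf(w)-P_mf(v)|^2\lesssim r_nD(f;\{w,v\}W_n).\tag{3.4}$$
*Consequently,*
$$D_m(P_mf)\lesssim r_nD_{m+n}(f),\qquad r_{m+n}\lesssim r_mr_n.\tag{3.5}$$

*Proof.* Parametrize the common segment by its varying coordinate $s\in I$, where $|I|=ck^{-m}$. Choose cells $a(s)\in wW_n$ and $b(s)\in vW_n$ containing the point with parameter $s$. Lemma 4, applied to these two threads, gives
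$$|P_mf(w)-P_mf(v)|^2\lesssim r_n\big(D_n(f_w)+D_n(f_v)\big)+k^m\!\int_I|f(a(s))-f(b(s))|^2ds.\tag{3.6}$$
Each edge $\{a(s),b(s)\}$ is used for time at most $k^{-m-n}$, and $k^{-n}\lesssim r_n$ by (3.1). This proves (3.4). Summing over links gives the first part of (3.5). Finally,
$$\operatorname{Var}f=\operatorname{Var}P_mf+N^{-m}\sum_w\operatorname{Var}f_w\lesssim(r_m+N^{-m})r_nD_{m+n}(f),$$
and $N^{-m}\lesssim r_m$. ∎

## 4. The face-to-face estimate

This is the main step, and the idea is as follows. If some left-to-right path were very cheap, its reflected copies would short-circuit the boundary of every cell in the first $M$ levels. Since linked cells share a segment, those $M$ levels would then lower the Poincaré constant by a factor of order $k^M$. But by (3.3) they can lower it only by a factor of order $\lambda^M$, and $\lambda<k$.

**Proposition 6.** *For each $n\ge1$ there is $h_n:W_n\to[0,1]$, equal to $0$ on the left cells and to $1$ on the right cells, with $D_n(h_n)\lesssim1/r_n$. It is invariant under the reflections $x_2\mapsto1-x_2$ and $x_3\mapsto1-x_3$.*

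*Proof.* Let $M\ge1$ be an integer to be chosen. Until it is chosen, implicit constants do not depend on it. Take $f$ on $W_{M+n}$ with $\operatorname{Var}f=1$ and $D_{M+n}(f)=1/r_{M+n}$. By (3.3),
$$r_nD_{M+n}(f)\lesssim\lambda^M.\tag{4.1}$$
Put $|\nabla f|(a)=\max_{b\sim a}|f(a)-f(b)|$, and define a $G$-invariant weight on $W_n$ by
$$g(a)=\sum_{w\in W_M}\sum_{\sigma\in G}|\nabla f|\big(w\,\sigma(a)\big).$$
Let $\gamma\subset W_n$ be any path from a left cell to a right cell, and put $\ell=\sum_{a\in\gamma}g(a)$. We show that $\ell$ is bounded below.

*Step 1: reflect the path.* The union of the cubes of $\gamma$ meets each of the planes $x_1=\frac12$, $x_1=x_2$ and $x_1=x_3$. So it meets its mirror image in each of them. These three reflections generate $G$, and therefore $T=\bigcup_{\sigma\in G}\sigma\gamma$ is connected.

The set $T$ is symmetric and reaches all six faces. Hence $wT\cup vT$ is connected whenever the $M$-cells $w,v$ share a whole face. It follows that, for every face-connected $A\subset W_M$, the set $AT$ is connected and
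$$\operatorname*{osc}_{AT}f\le\sum_{AT}|\nabla f|\le\ell.\tag{4.2}$$

Take a thread $a:[0,1]\to\gamma$, and put $t(w)=\int_0^1f_w(a(s))\,ds$ for $w\in W_M$. Lemma 4, applied to each $f_w$, and (4.1) give $\sum_w|t(w)-P_Mf(w)|^2\lesssim\lambda^M$. By (3.5) and (4.1) we also have $D_M(P_Mf)\lesssim\lambda^M$, and the definition of $r_n$ gives $\|f-P_Mf\|^2\lesssim N^{-M}\lambda^M$. Therefore
$$D_M(t)\lesssim\lambda^M,\qquad\|f-t\|^2\lesssim(\lambda/k)^M.\tag{4.3}$$

*Step 2: $t$ is almost constant.* For $0\le j\le M$ and $z\in W_j$, let $t_j(z)=t(z1^{M-j})$ be the value of $t$ at the lowest corner of $z$. Then $t_M=t$ and $t_0$ is a constant. By (4.2), $t$ is within $\ell$ of $t_j(z)$ on the whole face-connected set $z\,\partial W_{M-j}$.

Let $\{z,z'\}$ be a link of $W_j$. At least $ck^{M-j}$ edges $\{w,v\}$ of $W_M$ run between $z$ and $z'$, because each accounts for length at most $k^{-M}$ of the common segment. Each such edge satisfies
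$$|t_j(z)-t_j(z')|\le2\ell+|t(w)-t(v)|.$$
Square, average over these edges, and sum over links. This gives
$$D_j(t_j)\lesssim N^j\ell^2+k^{j-M}D_M(t).$$
For $z\in W_{j-1}$ we have $t_{j-1}(z)=t_j(z1)$, and the children of $z$ form a connected graph. So, by (4.3),
$$\|t_j-t_{j-1}\|^2\lesssim N^{-j}D_j(t_j)\lesssim\ell^2+(k/N)^j(\lambda/k)^M.$$
Summing the norms over $j$ and using (4.3) again, we get
$$1=(\operatorname{Var}f)^{1/2}\le\|f-t_0\|\le CM\ell+C(\lambda/k)^{M/2}.$$
Now fix $M$, independently of $n$, so that the last term is at most $\frac12$. Then $\ell\ge\ell_0:=1/(2CM)$.

*Step 3: take a distance function.* Give each edge $\{a,b\}$ of $W_n$ the length $g(a)+g(b)$. Let $d_g(a)$ be the resulting distance from $a$ to the set of left cells, and put $h_n=\min(1,d_g/\ell_0)$. By Step 2, $h_n=1$ on the right cells. It has the required symmetry because $g$ is $G$-invariant. Since $M$ is now fixed,
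$$D_n(h_n)\lesssim\sum_ag(a)^2\lesssim D_{M+n}(f)\lesssim1/r_n.\qquad∎$$

The graph $W_n$ contains $(4k-4)^n$ disjoint straight rows of $k^n$ cells running from left to right. Indeed, $\partial W_1$ contains $4k-4$ such rows, and each row of one level contains $4k-4$ rows of the next. Each row contributes at least $k^{-n}$ to $D_n(h_n)$. So $D_n(h_n)\ge2^n$, and hence $r_n\lesssim2^{-n}$. With (3.5) and the convention $r_0=1$, this gives
$$1/r_{n-m}\lesssim2^{-m}/r_n\qquad(0\le m\le n).\tag{4.4}$$

## 5. Linear boundary values and the scaling factor

**Proposition 7.** *We have $e_n\lesssim1/r_n$. Moreover, there is $\rho\in[2,\lambda]$ such that $r_n\asymp\rho^{-n}$.*

*Proof.* Fix $n$ and put $h_0=\frac12$. For $0\le m\le n$, define an approximation of the coordinate $x_1$ by
$$u_m(wa)=\Psi_w(0)_1+k^{-m}h_{n-m}(a)\qquad(w\in W_m,\ a\in W_{n-m}).$$
Then $|u_m-u_{m-1}|\le k^{1-m}$, and $u_n$ is the first coordinate of the centre. The layers $\Lambda_m=(\partial W_m)W_{n-m}$ decrease with $m$. We claim that
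$$D(u_m;\Lambda_m)\lesssim1/r_{n-m}\qquad(0\le m<n).\tag{5.1}$$

The edges inside the $O(k^{2m})$ blocks $wW_{n-m}$ contribute $\lesssim D_{n-m}(h_{n-m})$ in total. Now let $wa\sim vb$ with $w\ne v$ in $\partial W_m$. By (Grid), $Q_v=Q_w+k^{-m}\epsilon$ with $\epsilon\in\{-1,0,1\}^3$.

- If $\epsilon_1\neq0$, the boundary values of $h_{n-m}$ give $u_m(wa)=u_m(vb)$.
- If $\epsilon_1=0$, let $\sigma\in G$ reflect the coordinates in which $\epsilon$ is nonzero. Then $\sigma b$ equals or is adjacent to $a$, and $u_m(vb)=u_m(w\,\sigma(b))$. So the edges between these two blocks contribute at most twice as much as the edges inside one block.

This proves (5.1).

Next we build cutoffs for the layers. For $1\le m<n$, take the function equal to $1-k^mu_m$ on the cells in the slab $\{x_1\le k^{-m}\}$ and to $0$ elsewhere. It is $1$ on the left cells and $0$ on the cells meeting $\{x_1=k^{-m}\}$. Let $\chi_m$ be the maximum of its images under $G$.

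Then $0\le\chi_m\le1$ and $\chi_m=1$ on $\partial W_n$. Every edge meeting the support of $\chi_m$ lies in $\Lambda_m$, and $D_n(\chi_m)\lesssim k^{2m}/r_{n-m}$ by (5.1). Using (5.1) and (4.4), we obtain
$$D_n\big(\chi_m(u_m-u_{m-1})\big)\le2D(u_m-u_{m-1};\Lambda_m)+2k^{2-2m}D_n(\chi_m)\lesssim2^{-m}/r_n.$$
Put $\chi_n=\mathbf 1_{\partial W_n}$. The final bound also holds for $m=n$, since that term has size $O(k^{-n})$ on $O(k^{2n})$ cells, and $1\lesssim2^{-n}/r_n$.

By the triangle inequality for $D_n^{1/2}$, the function
$$u_0+\sum_{m=1}^n\chi_m(u_m-u_{m-1})$$
has energy $\lesssim1/r_n$. It equals $u_n$ on $\partial W_n$. Truncate it to $[0,1]$, and obtain the other two coordinates by symmetry. This proves $e_n\lesssim1/r_n$.

Now (3.3) gives $r_m\lesssim r_{m+n}/r_n+N^{-m}$. With $m$ and $n$ exchanged, it also gives $N^{-m}\le\lambda^{-m}\lesssim r_{m+n}/r_n$. Together with (3.5), this shows $r_{m+n}\asymp r_mr_n$. By Fekete's lemma, $r_n\asymp\rho^{-n}$ for some $\rho$. Since $\lambda^{-n}\lesssim r_n\lesssim2^{-n}$, we have $2\le\rho\le\lambda$. ∎

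## 6. The form

For $f\in L^2(\mu)$ and $w\in W_n$, write $f_w=f\circ\Psi_w$ and $P_nf(w)=\int f_w\,d\mu$. Put
$$S(f)=\sup_n\rho^{-n}D_n(P_nf),\qquad\mathcal C=\{f\in C(K):S(f)<\infty\}.$$
For every $f\in C(K)$ we have
$$\operatorname{Var}_\mu f\lesssim S(f)\lesssim\liminf_n\rho^{-n}D_n(P_nf),\tag{6.1}$$
$$|P_mf(w)-P_mf(v)|^2\lesssim S(f_w)+S(f_v)\quad\text{for each link }\{w,v\}\text{ of }W_m.\tag{6.2}$$
The first inequality in (6.1) follows from $\operatorname{Var}P_nf\le r_nD_n(P_nf)$, and the second from (3.5). For (6.2), apply (3.6) to $P_{m+n}f$ and let $n\to\infty$. The integral there tends to zero because $f$ is uniformly continuous.

It follows that, uniformly in $m$ and with infinite values allowed,
$$S(f)\asymp\rho^{-m}\sum_{w\in W_m}S(f_w)\qquad(f\in C(K)).\tag{6.3}$$
For $\gtrsim$, apply (6.1) to each $f_w$ and use $\sum_wD_n(P_n(f_w))\le D_{m+n}(P_{m+n}f)$. For $\lesssim$, let $n\ge m$. By (6.2) and the inequality just proved,
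$$\rho^{-n}D_n(P_nf)\lesssim\rho^{-n}\sum_{z\in W_n}S(f_z)\lesssim\rho^{-m}\sum_{w\in W_m}S(f_w),$$
and (6.1) completes the argument.

To obtain the Markov property, we use the quadratic forms
$$A_n(f)=\sum_{w\sim v\text{ in }W_n}\iint|f_w(x)-f_v(y)|^2d\mu(x)d\mu(y)=D_n(P_nf)+\sum_{w\in W_n}\deg(w)\operatorname{Var}_\mu f_w.$$
By (6.1) and (6.3), $D_n(P_nf)\le A_n(f)\lesssim\rho^nS(f)$ for continuous $f$. The integral formula therefore shows that $\mathcal C$ is an algebra and is stable under normal contractions.

Fix a Banach limit $\operatorname{Lim}$, that is, a positive, shift-invariant linear extension of the limit to bounded sequences. Define
$$\mathcal E(f)=\operatorname*{Lim}_m\ \rho^{-m}\sum_{w\in W_m}\operatorname*{Lim}_n\ \rho^{-n}A_n(f_w)\qquad(f\in\mathcal C).$$
This quadratic form vanishes on constants and does not increase under normal contractions. It satisfies (1.2) by shift invariance. By (6.1) and (6.3), $\mathcal E\asymp S$ on $\mathcal C$.

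The functional $S$ is lower semicontinuous on $L^2(\mu)$. Hence $(\mathcal E,\mathcal C)$ is closable, and its closure $(\mathcal E,\mathcal F)$ satisfies $\mathcal F\cap C(K)=\mathcal C$. The closure is Markovian [FOT, Theorem 3.1.1]. Finally, (1.1) follows from (6.3) with $m=1$.

## 7. Cutoff functions

**Proposition 8.** *There is $\theta\in(0,1)$ with the following property. Let $Z_0,Z_1\subset W_m$ be nonempty, with $\operatorname{dist}(Q_w,Q_v)\ge k^{-m}$ for all $w\in Z_0$ and $v\in Z_1$. Then there is $\varphi\in\mathcal C$ with $0\le\varphi\le1$, equal to $i$ on $K_w$ for $w\in Z_i$, such that*
$$\mathcal E(\varphi_z)\lesssim\theta^{|z|-m}\qquad(|z|\ge m).\tag{7.1}$$

*Proof.* For large $n$, let $\varphi^{(n)}:W_n\to[0,1]$ minimize $D_n$ among functions equal to $i$ on the *plate* $Z_iW_{n-m}$, for $i=0,1$. Fix $x\in K$. Let $\mathcal B(R)$ be the set of $n$-cells whose cubes are at distance at most $R$ from $x$, and let $\omega(R)$ be the oscillation of $\varphi^{(n)}$ on $\mathcal B(R)$.

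Let $m+4\le j<n$ and $\delta=k^{-j}$. We show that, for a constant $\theta_0<1$,
$$\rho^{j-n}D(\varphi^{(n)};\mathcal B(\delta))\lesssim\omega(40\delta)^2,\qquad\omega(c\delta)\le\theta_0\,\omega(40\delta).\tag{7.2}$$
Since $80\delta<k^{-m}$, the set $\mathcal B(40\delta)$ misses one plate. Replacing $\varphi^{(n)}$ by $1-\varphi^{(n)}$ if necessary, assume that it misses plate $0$. For $\varepsilon>0$ put
$$\psi=\varphi^{(n)}-\min_{\mathcal B(40\delta)}\varphi^{(n)}+\varepsilon.$$
At each $a\in\mathcal B(40\delta)$, this function is positive and superharmonic: $\sum_{b\sim a}(\psi(a)-\psi(b))\ge0$.

*Step 1: the energy of $\log\psi$.* Apply (3.2) at level $j$ to a $\delta^{-1}$-Lipschitz function that is $1$ within distance $31\delta$ of $x$ and $0$ beyond $32\delta$. This gives $\eta$ on $W_n$ with $\eta=1$ on $\mathcal B(30\delta)$ and $D_n(\eta)\lesssim e_{n-j}\lesssim\rho^{n-j}$. Every edge meeting its support lies in $\mathcal B(40\delta)$. Sum the identity
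$$\big(\psi(a)-\psi(b)\big)\Big(\frac{\eta(a)^2}{\psi(a)}-\frac{\eta(b)^2}{\psi(b)}\Big)=\big(\eta(a)-\eta(b)\big)^2-\psi(a)\psi(b)\Big(\frac{\eta(a)}{\psi(a)}-\frac{\eta(b)}{\psi(b)}\Big)^2$$
over the edges of $\mathcal B(40\delta)$. The left side has nonnegative sum, by superharmonicity. Since $\log^2(p/q)\le(p-q)^2/(pq)$ for $p,q>0$, we obtain
$$D(\log\psi;\mathcal B(30\delta))\le D_n(\eta)\lesssim\rho^{n-j}.\tag{7.3}$$
As $\psi\le\omega(40\delta)+\varepsilon$ on this set, letting $\varepsilon\to0$ gives the first part of (7.2).

*Step 2: a Harnack inequality.* Let $a_+$ and $a_-$ be points of maximum and minimum of $\psi$ on $\mathcal B(c\delta)$. By the maximum principle, the component of $\{\psi\ge\psi(a_+)\}$ containing $a_+$ meets plate $1$, and so contains a whole block $wW_{n-m}$. Adding one cell at a time, we find in this component a connected set containing $a_+$ with diameter between $\delta$ and $2\delta$. It carries a thread of length $\delta$ on which $\psi\ge\psi(a_+)$. In the same way we get a thread on which $\psi\le\psi(a_-)$.

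By Lemma 2, each $j$-cell visited by either thread is joined to a fixed $j$-cell containing $x$ by $O(1)$ links, all within distance $30\delta$ of $x$. By Lemma 4, (3.4) and (7.3), the means of $\log\psi$ along the two threads therefore differ by at most
$$C\big(r_{n-j}D(\log\psi;\mathcal B(30\delta))\big)^{1/2}\lesssim1.$$
So $\psi(a_+)\le H\psi(a_-)$ for a constant $H>1$, and
$$\omega(c\delta)=\psi(a_+)-\psi(a_-)\le(1-1/H)\big(\omega(40\delta)+\varepsilon\big).$$
This proves (7.2).

*Step 3: the limit.* Iterating (7.2) gives $\theta<1$ such that $\omega(40k^{-j})^2\lesssim\theta^{j-m}$ for $m+4\le j<n$, uniformly in $x$ and $n$. By the Arzelà–Ascoli argument there is $\varphi\in C(K)$ such that, along a subsequence,
$$\max_{a\in W_n}\sup_{K_a}|\varphi-\varphi^{(n)}(a)|\to0.$$
This $\varphi$ has the required values. Let $z\in W_j$ with $j\ge m+4$, and take $x\in K_z$. By (3.5) and (7.2), for every $l$,
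$$\rho^{-l}D_l(P_l(\varphi_z))\lesssim\limsup_n\rho^{j-n}D(\varphi^{(n)};zW_{n-j})\lesssim\theta^{j-m}.$$
Thus $S(\varphi_z)\lesssim\theta^{j-m}$. By (6.3), the same bound holds for $m\le j<m+4$, and $S(\varphi)<\infty$. ∎

## 8. Proof of Theorem 1

By Proposition 8, the algebra $\mathcal C$ separates points. It contains the constants, so it is dense in $C(K)$, and $(\mathcal E,\mathcal F)$ is a regular Dirichlet form. It is conservative because $1\in\mathcal F$ and $\mathcal E(1)=0$.

Suppose $f,g\in\mathcal C$ and $f$ is constant near the support of $g$. On every sufficiently small cell one of the two functions is constant, so $\mathcal E(f,g)=0$ by (1.2). By the Beurling–Deny formula [FOT, §3.2], the form is strongly local.

The energy measure of $f\in\mathcal C$ is determined by $\int g\,d\Gamma(f)=\mathcal E(f,fg)-\frac12\mathcal E(f^2,g)$ for $g\in\mathcal C$. It has total mass $\mathcal E(f)$, and (1.2) gives
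$$\Gamma(f)=\rho^{-m}\sum_{w\in W_m}(\Psi_w)_*\Gamma(f_w).\tag{8.1}$$
We now check the two inequalities of Theorem A. Recall that $N/\rho=k^{d_W}$.

**(PI).** Let $m\ge0$ be the largest integer with $2r\le ck^{-m}$, or $m=0$ if there is none. Then $k^{-m}\lesssim r$, and the $m$-cells meeting $B(x,r)$ are pairwise close. Let $\alpha$ be the value of $P_mf$ at one of them. By (6.1), (6.2), Lemma 2 and (8.1),
$$\int_{B(x,r)}|f-\alpha|^2d\mu\lesssim N^{-m}\sum_{w\in W_m:\,K_w\subset B(x,Cr)}\mathcal E(f_w)\lesssim r^{d_W}\,\Gamma(f)(B(x,Cr)).$$

**(CS).** If $r>1$, take $\varphi=1$. Otherwise let $m$ be the smallest integer with $4k^{-m}\le r$, and put
$$Z_1=\{w\in W_m:\operatorname{dist}(x,Q_w)\le R\},\qquad Z_0=\{w\in W_m:\operatorname{dist}(x,Q_w)\ge R+2k^{-m}\}.$$
If $Z_0$ is empty, then $B(x,R+r)=K$ and we again take $\varphi=1$. Otherwise take $\varphi$ from Proposition 8. It equals $1$ on $B(x,R)$ and is supported in $B(x,R+r)$. The function $\varphi_w$ is constant unless $w\in Z:=W_m\setminus(Z_0\cup Z_1)$, and $K_w\subset\Omega$ for $w\in Z$.

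Fix $w\in Z$ and $g\in\mathcal C$, and put
$$J_n=\Big(\sum_{z\in W_n}\rho^{-n}\mathcal E(\varphi_{wz})\,|P_ng(z)|^2\Big)^{1/2}.$$
By (7.1), $J_0^2\lesssim\int g^2d\mu$. By (8.1) and the uniform continuity of $g$, $J_n^2\to\int g^2d\Gamma(\varphi_w)$. By (1.2), the weight $\rho^{-n}\mathcal E(\varphi_{wz})$ of $z$ is the sum of the weights of its children. So the triangle inequality, (7.1) and (6.1) give
$$|J_{n+1}-J_n|^2\lesssim\theta^n\rho^{-n}\sum_{z\in W_n}\sum_{i=1}^N|P_{n+1}g(zi)-P_ng(z)|^2\lesssim\theta^n\rho^{-n}\sum_{z\in W_n}\operatorname{Var}_\mu g_z\lesssim\theta^n\mathcal E(g).$$
Summing over $n$, we get $\int g^2d\Gamma(\varphi_w)\lesssim\mathcal E(g)+\int g^2d\mu$. Apply this with $g=f_w$ and sum over $w\in Z$. By (8.1),
$$\int f^2d\Gamma(\varphi)\lesssim\rho^{-m}\sum_{w\in Z}\Big(\mathcal E(f_w)+\int f_w^2\,d\mu\Big)\lesssim\Gamma(f)(\Omega)+r^{-d_W}\int_\Omega f^2d\mu.$$

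Theorem A now gives (1.3). The heat kernel is positive, so the form is irreducible. Properties (1.1) and (1.2) were proved in Section 6, and $2\le\rho\le N/k^2$ gives $2\le d_W<d_H$. ∎

## References

[AB] S. Andres and M. T. Barlow, *Energy inequalities for cutoff functions and some applications*, J. Reine Angew. Math. 699 (2015), 183–215.

[An] R. Anttila, *An approach to sub-Gaussian heat kernel estimates via analysis on metric spaces*, arXiv:2509.04155.

[BB] M. T. Barlow and R. F. Bass, *Brownian motion and harmonic analysis on Sierpinski carpets*, Canad. J. Math. 51 (1999), 673–744.

[BGK] M. T. Barlow, A. Grigor'yan and T. Kumagai, *On the equivalence of parabolic Harnack inequalities and heat kernel estimates*, J. Math. Soc. Japan 64 (2012), 1091–1146.

[BK] M. Bourdon and B. Kleiner, *Combinatorial modulus, the combinatorial Loewner property, and Coxeter groups*, Groups Geom. Dyn. 7 (2013), 39–107.

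[CQ] S. Cao and H. Qiu, *Dirichlet forms on unconstrained Sierpinski carpets in ℝ³*, arXiv:2305.09292.

[CQW] S. Cao, H. Qiu and Y. Wang, *Self-similar Dirichlet form on pillow-type carpets: a short analytic construction*, arXiv:2601.10750.

[EB] S. Eriksson-Bique, *On the resistance conjecture*, arXiv:2602.05477.

[FOT] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

[GHL] A. Grigor'yan, J. Hu and K.-S. Lau, *Generalized capacity, Harnack inequality and heat kernels of Dirichlet forms on metric measure spaces*, J. Math. Soc. Japan 67 (2015), 1485–1549.

[KM1] N. Kajino and M. Murugan, *On singularity of energy measures for symmetric diffusions with full off-diagonal heat kernel estimates*, Ann. Probab. 48 (2020); arXiv:1910.02601.

[KM2] N. Kajino and M. Murugan, *On the conformal walk dimension: quasisymmetric uniformization for symmetric diffusions*, Invent. Math. 231 (2023); arXiv:2008.12836.

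[KZ] S. Kusuoka and X. Y. Zhou, *Dirichlet forms on fractals: Poincaré constant and resistance*, Probab. Theory Related Fields 93 (1992), 169–196.

[M1] M. Murugan, *A note on heat kernel estimates, resistance bounds and Poincaré inequality*, Asian J. Math. 27 (2023).

[M2] M. Murugan, *Poincaré inequalities on generalized Sierpiński carpets*, arXiv:2612.16067.

[MS] M. Murugan and R. Shimizu, *First-order Sobolev spaces, self-similar energies and energy measures on the Sierpiński carpet*, arXiv:2308.06232.
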